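# Entropy estimation in a spin-1 Bose-Einstein condensate of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many heterodyne samples are needed to estimate the classical entropies that display the area law in a quenched multi-well spin-1 Bose-Einstein condensate. For the full interacting dynamics at any fixed time, we prove that the Husimi distribution is approximately a Markov chain: its conditional mutual information decays faster than any power of the distance. This yields an estimator for the Wehrl mutual information of adjacent regions with mean error $O(N_s^{-1/2})$ from $N_s$ samples, however large the regions are. The Wehrl entropy of $M$ wells is obtained with error $O(\sqrt{M/N_s})$ once $N_s$ is slightly superlinear in $M$, whereas the $k$-nearest-neighbor estimator needs exponentially many samples. Both rates are optimal for the class of quenches considered. For thermal side modes, independence of the system size persists at a slower rate.

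## I. Introduction

Correlations between neighboring regions of a local quantum system often scale with their common boundary [1,2]. This area law is hard to test, because quantum entropies usually require knowledge of the state. For continuous variables, the reconstruction can be done under a Gaussian assumption [3].

Classical entropies of measurement distributions offer a way around this assumption [4]. Deller *et al.* applied the idea to a quenched chain of spin-1 Bose-Einstein condensates (BECs) [5,6]. They sampled five wells in the truncated Wigner approximation and found area laws using the $k$-nearest-neighbor ($k$NN) method [7]. Jarema *et al.* later observed an area law in an interacting field simulator with the same type of estimator. To reach convergence, they coarse-grained their data to six dimensions [8].

The limit on the dimension is a serious one, since an area law is a statement about large regions. Weighted $k$NN estimators are efficient for suitably regular densities in fixed dimension [9]. However, every estimator needs exponentially many samples in the worst case, even for Gaussian convolutions [10], which are the Husimi distributions of mixtures of coherent states. Progress therefore has to use the physics of the state. For finite local dimension, polynomial sample bounds are known for Rényi entropies under factorization conditions [11], for learning one-dimensional Gibbs states [12], and for tomography of matrix product states [13].

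A sample bound that is independent of the system size needs control over *conditional* correlations, and ordinary clustering does not provide it. Measurements on a cluster state, for instance, can create conditional correlations of arbitrary range [14]. Their decay has been proved for generic matrix product states [15], typical random shallow circuits [14] and quantum Gibbs states [16]. None of these results covers a given quench of interacting bosons in which only some modes are observed.

In this work, we prove such a decay for heterodyne detection, with no Gaussian, semiclassical or short-time approximation. We then construct an estimator of the Wehrl mutual information that reaches accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ samples, uniformly in the number of wells. To our knowledge, both results are new. The main new tool is a contraction estimate for the area of a planar convex set associated with two quantum states. The results concern scaling, and we do not optimize the constants.

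*Outline.* Section II defines the model, and Sec. III establishes the locality of its dynamics. Section IV proves the Markov property. The estimator is introduced in Sec. V. Section VI contains the main results and their optimality, and Sec. VII discusses their scope.

*Notation.* We set $\hbar=1$. The symbol $\|\cdot\|_1$ denotes the trace norm or the $L^1$ norm, and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ is the fidelity. Positive constants $C,c$ may change from line to line. We use repeatedly that for probability densities $f,g$, the event $f>2g$ has $f$-probability at most $\|f-g\|_1$.

## II. Multi-well spin-1 BEC

We first specify the dynamics, the initial states and the measurement.

### A. Hamiltonian

Consider an open chain of $N$ wells, each with $m$ bosonic modes $a^j_\nu$ and atom number $n_j=\sum_\nu a_\nu^{j\dagger}a^j_\nu$. The Hamiltonian is

$$H=\sum_{j=1}^N h_j+\sum_{j=1}^{N-1}\tau_j,\qquad \tau_j=-\sum_\nu J^j_\nu\big(a_\nu^{j\dagger}a_\nu^{j+1}+\text{h.c.}\big). \tag{1}$$

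The tunnel rates are real with $|J^j_\nu|\le J$. The term $h_j$ is any self-adjoint operator on well $j$ that commutes with $n_j$. The model of Ref. [5] has $m=3$, $J^j_{\pm1}=J$, $J^j_0=0$ and, dropping the well index,

$$h=c_0n(n-1)+c_1\big[(n_0-\tfrac12)(n_1+n_{-1})+a_0^{\dagger2}a_1a_{-1}+a_1^\dagger a_{-1}^\dagger a_0^2\big]+q(n_1+n_{-1}). \tag{2}$$

Every sector of fixed total atom number is invariant and finite-dimensional. All time derivatives below are taken within these sectors.

### B. Initial states

The chain starts in a product state $\bigotimes_j\rho_j$ with

$$\operatorname{Tr}\big(\rho_je^{\theta n_j}\big)\le G(\theta)\quad\text{for all }j, \tag{3}$$

and evolves for a time $t$. A *class* of quenches is specified by $m$, the function $G$ and an upper bound on $Jt$. We distinguish two types.

- **Type I:** $G(\theta)$ is finite for all $\theta>0$. This includes the polar state of Ref. [5] with mean atom number $\bar n$, for which $G(\theta)=\exp[\bar n(e^\theta-1)]$. It also includes Fock states, and Gibbs states of isolated wells whose energy grows quadratically in $n_j$.
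- **Type II:** $G(\theta)$ is finite for some $\theta>0$. This includes the thermal initial states of Ref. [5].

**Convention.** A bound containing the exponent $\alpha$ holds for *every* $\alpha>0$ in type I and for *some* $\alpha>0$ in type II. Constants depend only on the class and on the chosen exponents. They never depend on $N$, on the regions considered, or on the $h_j$.

We may assume that the initial state is pure. Indeed, the canonical purification of $\rho_j$ adds $m$ idle modes to the well. By the Cauchy–Schwarz inequality, it satisfies (3) with $G(2\theta)$ in place of $G(\theta)$. We write $\psi$ for the state at time $t$.

### C. Readout

One mode per well is measured by ideal heterodyne detection. In Ref. [5] this mode is $a_+=(a_1+a_{-1})/\sqrt2$. For a set $A$ of wells, the outcomes follow the Husimi distribution of the measured modes,

$$\mathcal Q_A(z)=\langle z|\rho_A|z\rangle,\qquad S(A)=-\int\mathrm dz\,\mathcal Q_A\ln\mathcal Q_A. \tag{4}$$

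Here $|z\rangle$ is a product of coherent states, $\mathrm dz=\prod_j\mathrm d^2z_j/\pi$, and $S(A)$ is the Wehrl entropy. The density $\mathcal Q_A$ is positive almost everywhere. Conditional densities are Husimi distributions of conditional states, so they are bounded by one.

The Wehrl mutual information is the mean of the information density,

$$I(A:B)=\mathbb E\,i_{A:B},\qquad i_{A:B}=\ln\frac{\mathcal Q_{AB}}{\mathcal Q_A\mathcal Q_B}. \tag{5}$$

## III. Locality of the dynamics

The three lemmas of this section contain all that we need to know about the quench. The first two use established techniques for lattice bosons [17,18]. We prove them because the spin-changing terms and the required decay rates call for a separate treatment.

### A. Atom number

**Lemma 1.** *Let $G(\theta_0)<\infty$ and $e^\theta=1+(e^{\theta_0}-1)e^{-2Jt}$. At all times up to $t$, the atom number $n_V$ of any interval $V$ satisfies*

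$$\langle e^{\theta n_V}\rangle\le e^{3G(\theta_0)|V|}. \tag{6}$$

*Proof.* At time $t'$, define

$$\zeta_j=(e^{\theta_0}-1)\,e^{-2Jt'}\,2^{-\operatorname{dist}(j,V)},\qquad\theta_j=\ln(1+\zeta_j),\qquad\Theta=\sum_j\theta_jn_j,$$

and let $\phi=e^{\Theta/2}\psi(t')$. The $h_j$ commute with $\Theta$. Using $|2\operatorname{Im}\langle a^\dagger b\rangle|\le\langle a^\dagger a+b^\dagger b\rangle$ for the tunneling terms, we find

$$\partial_{t'}\|\phi\|^2\le\sum_j\Big[\dot\theta_j+2J\sum_{k=j\pm1}\Big|\sinh\frac{\theta_j-\theta_k}{2}\Big|\Big]\langle\phi|n_j|\phi\rangle .$$

Since $\zeta_k/\zeta_j\in\{\frac12,1,2\}$,

$$\Big|\sinh\frac{\theta_j-\theta_k}{2}\Big|=\frac{|\zeta_j-\zeta_k|}{2\sqrt{(1+\zeta_j)(1+\zeta_k)}}\le\frac{\zeta_j}{2(1+\zeta_j)}.$$

As $\dot\theta_j=-2J\zeta_j/(1+\zeta_j)$, the norm of $\phi$ does not increase.

At $t'=0$, convexity gives $\langle[1+x(e^{\theta_0}-1)]^{n_j}\rangle\le e^{xG(\theta_0)}$ for $0\le x\le1$. Finally, $\sum_j2^{-\operatorname{dist}(j,V)}\le3|V|$. ∎

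In type I, $\theta$ can be arbitrarily large.

### B. Clustering

**Lemma 2.** *Let $L$ and $R$ be the parts of the chain to the left and right of a block of $\ell$ wells. Then, with all modes included,*

$$\|\rho_{LR}-\rho_L\otimes\rho_R\|_1\le Ce^{-\alpha\ell}. \tag{7}$$

The proof is given in Appendix A. We combine the two lemmas as follows. For $0<\epsilon\le1$, choose

$$\ell=\max\{1,\lceil\alpha^{-1}\ln(C/\epsilon)\rceil\},\qquad K=\lceil\theta^{-1}(3G(\theta_0)\ell+\ln(1/\epsilon))\rceil .$$

Then the left side of (7) is at most $\epsilon$. So is the probability of finding more than $K$ atoms in a block of at most $\ell$ wells. Moreover,

$$K+\ell\le\lambda\ln(1/\epsilon)+C,\qquad\lambda=\frac1\theta+\frac1\alpha+\frac{3G(\theta_0)}{\theta\alpha}. \tag{8}$$

In type I, $\lambda$ is arbitrarily small: take first $\theta$ large and then $\alpha$ large.

### C. Matrix product approximation

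We define a family $\mathcal M(M,D)$ of densities on $\mathbb C^M$ by sequential generation [19]. Start from a unit vector in $\mathbb C^D\otimes\mathbb C^D$. Apply $M$ isometries

$$\mathbb C^D\to\mathbb C^D_{\rm measured}\otimes\mathbb C^D_{\rm hidden}\otimes\mathbb C^D,$$

each acting on the last factor. Identify every measured factor with the lowest $D$ Fock states of a mode. Trace out all other factors and take the Husimi distribution.

**Lemma 3.** *For every interval $W$ of $M$ wells and every $D$, some $f\in\mathcal M(M,D)$ satisfies*

$$\|\mathcal Q_W-f\|_1\le CMD^{-\alpha}. \tag{9}$$

*Proof.* The states of $\ell$ wells with at most $K$ atoms span at most $2^{K+m\ell}$ dimensions. By (8), this number is at most $D$ for $\epsilon=CD^{-1/(m\lambda)}$. If this $\epsilon$ exceeds one, there is nothing to prove.

Take any cut. Let $L$ lie to its left, let $V$ be the next $\ell$ wells, and let $R$ be the rest. Near the end of the chain, $V$ may be shorter and $R$ empty. Projecting $\psi$ onto $n_V\le K$ and tracing out $V$ gives an operator of rank at most $D$ within $\epsilon$ of $\rho_{LR}$.

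Hence the $D$ largest eigenvalues of $\rho_L\otimes\rho_R$ have total weight at least $1-2\epsilon$. The same holds for $\rho_L$, because $D$ product eigenvectors involve at most $D$ eigenvectors of $\rho_L$.

We now truncate as in Ref. [20]. At the $M+1$ cuts inside and at the ends of $W$, apply the projectors onto the $D$ leading left Schmidt vectors of $\psi$, going from right to left. Then project each well of $W$ onto $n_j\le K$. No step increases the Schmidt rank at a cut already treated. The vector changes by at most

$$(M+1)\sqrt{2\epsilon}+M\sqrt\epsilon\le4M\sqrt\epsilon .$$

After normalization it has the sequential form above, with isometries given by the inclusions between its right Schmidt spaces. Thus $\|\mathcal Q_W-f\|_1\le16M\sqrt\epsilon$. ∎

## IV. Area law in phase space

We next transfer locality from the quantum state to its measurement record. We first bound the information density, and then show that each measured block removes a fraction of the conditional correlations.

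### A. Information density

**Lemma 4.** *Let $y$ be the outcome on an interval $V$, and $x$ the outcome on any set of other wells. Let $A,B$ be adjacent intervals. Then*

$$\mathbb E\,\mathcal Q(y|x)^{-1/2}\le e^{C|V|}, \tag{10}$$

$$\Pr(|i_{A:B}|>u)\le Ce^{-cu}. \tag{11}$$

*Proof.* Fix one $\theta$ from Lemma 1 and put $g=1-e^{-\theta}$. The Cauchy–Schwarz and Jensen inequalities give

$$\mathbb E_x\int\mathrm dy\,\mathcal Q(y|x)^{1/2}\le g^{-|V|/2}\big(\mathbb E\,e^{g|y|^2}\big)^{1/2}.$$

A Fock state $|n\rangle$ has $\mathbb E\,e^{g|y|^2}=(1-g)^{-n-1}$. Therefore (6) implies (10).

Markov's inequality gives $\Pr(i_{A:B}<-u)\le e^{-u}$. For the upper tail, write $A=A'V$, where $V$ consists of the $\min(\ell,|A|)$ wells next to $B$. Let $x$ be the outcome on $A'$. Since $\mathcal Q_{A'VB}\le\mathcal Q_{A'B}$,

$$i_{A:B}\le i_{A':B}-\ln\mathcal Q(y|x).$$

With one fixed $\alpha$ in (7), we obtain

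$$\Pr(i_{A:B}>u+\ln2)\le Ce^{-\alpha\ell}+e^{C\ell-u/2}.$$

Choosing $\ell$ as a small multiple of $u$ proves (11). ∎

In particular, $I(A:B)$ and all moments of $i_{A:B}$ are bounded independently of the sizes of $A$ and $B$.

### B. Effect of measuring a block

Let $V$ consist of $\ell$ modes, and let $P$ project onto at most $K$ quanta in $V$. For an operator $T$ on $V$ and any further system, write $T_z=\langle z|T|z\rangle$, with the coherent state taken on $V$. Appendix B shows that every trace-class $T$ satisfies

$$\|PTP\|_1\le9^{K+\ell}\Big(\|T\|_1\int\mathrm dz\,\|T_z\|_1\Big)^{1/2}. \tag{12}$$

This quantifies the informational completeness of heterodyne detection.

For two states $\rho,\sigma$ on $VR$, define

$$d=\tfrac12\|\rho-\sigma\|_1,\qquad d'=\tfrac12\int\mathrm dz\,\|\rho_z-\sigma_z\|_1,\qquad r=\tfrac12\|\rho_R-\sigma_R\|_1+p(\rho)+p(\sigma), \tag{13}$$

where $p(\rho)=\sqrt{\operatorname{Tr}(1-P)\rho}$. The next lemma says that if discarding $V$ nearly removes the difference between two states, then measuring $V$ reduces it.

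**Lemma 5.** *If $r\le d/16$, then*

$$d'\le(1-\eta)\,d,\qquad\eta=2^{-5}\,3^{-8(K+\ell)}. \tag{14}$$

*Proof.* Assume $d>0$, and write $\rho-\sigma=d(\omega^+-\omega^-)$ with orthogonal states $\omega^\pm$. Then $\frac12\|\omega^+_R-\omega^-_R\|_1\le1/16$, and so $F(\omega_R^+,\omega_R^-)\ge15/16$. Furthermore,

$$d\,[p(\omega^+)^2+p(\omega^-)^2]=\operatorname{Tr}\big[(1-P)|\rho-\sigma|\big]\le\|(\rho-\sigma)(1-P)\|_1\le p(\rho)+p(\sigma)\le\frac d{16}.$$

Purify $\omega^\pm$ to $\Psi^\pm$ on $VRE$, and set $T=\operatorname{Tr}_R|\Psi^+\rangle\langle\Psi^-|$. Uhlmann's theorem [21] gives both

$$\|T\|_1=F(\omega_R^+,\omega_R^-)\qquad\text{and}\qquad\|T_z\|_1=F(\omega_z^+,\omega_z^-).$$

Since $\|T-PTP\|_1\le p(\omega^+)+p(\omega^-)\le8^{-1/2}$, we have $\|PTP\|_1\ge1/2$. Equation (12) then yields

$$\bar F:=\int\mathrm dz\,F(\omega_z^+,\omega_z^-)\ge\tfrac14\,3^{-4(K+\ell)}.$$

For positive operators, the Fuchs–van de Graaf inequality [21] reads

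$$\|\omega-\omega'\|_1^2+4F(\omega,\omega')^2\le(\operatorname{Tr}\omega+\operatorname{Tr}\omega')^2 .$$

We apply it for each $z$ and integrate, using the triangle inequality in $\mathbb R^2$. This gives $(d'/d)^2+\bar F^2\le1$, and hence $d'/d\le1-\bar F^2/2$. ∎

### C. Testing regions

Lemma 5 cannot be iterated directly. Conditional states must be renormalized after each measurement, and this can cost a factor of two in trace distance. We need a distance that is homogeneous in each of its arguments. Exterior squares serve a similar purpose for quantum trajectories [22].

For positive trace-class operators, consider the testing region [23]

$$Z(\rho,\sigma)=\{(\operatorname{Tr}E\rho,\operatorname{Tr}E\sigma):0\le E\le1\}\subset\mathbb R^2 .$$

It is compact and convex. Let $\mathcal A(\rho,\sigma)$ be the square root of its area. Then $\mathcal A(a\rho,b\sigma)=\sqrt{ab}\,\mathcal A(\rho,\sigma)$ for $a,b\ge0$.

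For normalized states, $Z$ lies in the unit square and in the strip $|x-y|\le d$. It contains $(0,0)$, $(1,1)$ and a point on each edge of the strip. It therefore contains two triangles of area $d/2$, one on each side of the diagonal. Consequently,

$$\sqrt d\le\mathcal A(\rho,\sigma)\le\min\{1,\sqrt{2d}\}. \tag{15}$$

**Lemma 6.** *For states $\rho,\sigma$ on $VR$, we have $\int\mathrm dz\,\mathcal A(\rho_z,\sigma_z)\le\mathcal A(\rho,\sigma)$. Moreover, with $\gamma=e^{-26(K+\ell)}$,*

$$\int\mathrm dz\,\mathcal A(\rho_z,\sigma_z)\le(1-\gamma)\,\mathcal A(\rho,\sigma)+\gamma\sqrt{32r}. \tag{16}$$

*Proof.* The support function of $Z=Z(\rho,\sigma)$ in direction $(x,y)$ is $\operatorname{Tr}(x\rho+y\sigma)_+$. Let $Z'$ be the Minkowski integral of the sets $Z(\rho_z,\sigma_z)$, whose support function is the integral of theirs. A measurement cannot increase the trace of a positive part, so $Z'\subseteq Z$. In addition, $Z'$ lies in the strip $|x-y|\le d'$.

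The planar Brunn–Minkowski inequality [24] states that

$$|Z_1+Z_2|^{1/2}\ge|Z_1|^{1/2}+|Z_2|^{1/2}.$$

It extends to integrals by approximation with simple functions. Thus $\int\mathrm dz\,\mathcal A(\rho_z,\sigma_z)\le|Z'|^{1/2}$, which proves the first claim.

If $r>d/16$, then $\mathcal A(\rho,\sigma)\le\sqrt{32r}$ by (15), and (16) follows from the first claim.

Otherwise, Lemma 5 shows that $Z'$ misses the tips of both triangles. Each tip has area $\eta^2d/2$, so

$$|Z'|\le|Z|-\eta^2d\le(1-\eta^2/2)|Z|.$$

Taking the square root and using $\eta^2/4\ge\gamma$ gives (16). ∎

### D. Markov property

**Theorem 1.** *Let $A,X,B$ be consecutive intervals with $|X|=w\ge1$, and let $\iota=\ln(\mathcal Q_{AXB}\mathcal Q_X/\mathcal Q_{AX}\mathcal Q_{XB})$. Then*

$$I(A:B|X)=\mathbb E\,\iota\le(\mathbb E\,\iota^2)^{1/2}\le Cw^{-\alpha}. \tag{17}$$

*Proof.* We proceed in three steps.

*Step 1: contraction.* Choose $\epsilon$, with $\ell$ and $K$ as in (8). Measure $X$ from left to right in blocks of $\ell$ wells. Let $a$ be the outcome on $A$ and $x$ the outcome on the first $k$ blocks. Let $\rho^{a,x}$ and $\rho^x$ be the normalized conditional states of the remaining measured modes of $XB$. Define

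$$\Phi_k=\int\mathrm da\,\mathrm dx\,\sqrt{\mathcal Q(a,x)\,\mathcal Q(a)\,\mathcal Q(x)}\;\mathcal A(\rho^{a,x},\rho^x). \tag{18}$$

By (15), $\Phi_0\le1$. By homogeneity, $\Phi_{k+1}$ is obtained by replacing $\mathcal A$ in (18) with the left side of (16). Here $V$ is the next block, and $R$ comprises the measured modes of $XB$ to its right.

The remainder in (16) obeys

$$r\le r_0(\rho^{a,x})+r_0(\rho^x),\qquad r_0(\omega)=\tfrac12\|\omega_R-\rho_R\|_1+p(\omega).$$

All outcomes conditioned on lie to the left of $V$. Hence the mean of $r_0(\rho^{a,x})$ under $\mathcal Q(a,x)$ is at most $\epsilon/2+\sqrt\epsilon$, by our choice of $\ell$ and $K$. The same holds for $r_0(\rho^x)$ under $\mathcal Q(a)\mathcal Q(x)$. Applying the Cauchy–Schwarz inequality to each term gives

$$\Phi_{k+1}\le(1-\gamma)\Phi_k+14\gamma\,\epsilon^{1/4}. \tag{19}$$

A final incomplete block cannot increase $\Phi$, by the first part of Lemma 6. After all of $X$ is measured, we therefore have

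$$\Phi\le e^{-\gamma\lfloor w/\ell\rfloor}+14\epsilon^{1/4}.$$

Take $\epsilon=w^{-1/(52\lambda)}$. By (8), $\gamma\ge cw^{-1/2}$ and $\ell\le C+\ln w$. Thus $\Phi\le Cw^{-1/(208\lambda)}$.

*Step 2: total variation.* Let $\mathcal Q'=\mathcal Q_{AX}\mathcal Q_{XB}/\mathcal Q_X$ and $\delta=\|\mathcal Q_{AXB}-\mathcal Q'\|_1$. Measuring $B$ cannot increase the trace distance, so

$$\delta\le\int\mathrm da\,\mathrm dx\,\mathcal Q(a,x)\,\|\rho^{a,x}-\rho^x\|_1 .$$

Where $i_{A:X}\le u$, we have $\mathcal Q(a,x)\le e^{u/2}\sqrt{\mathcal Q(a,x)\mathcal Q(a)\mathcal Q(x)}$. Using $d\le\sqrt d\le\mathcal A$ there, and (11) elsewhere, gives

$$\delta\le2e^{u/2}\Phi+Ce^{-cu}.$$

Setting $e^{-u}=w^{-1/(208\lambda)}$ yields $\delta\le Cw^{-c'/\lambda}$. The constant $c'>0$ does not depend on $\lambda$.

*Step 3: second moment.* We have $\mathbb E|1-e^{-\iota}|=\delta$, and hence $\mathbb E\min(|\iota|,1)\le2\delta$. Since $\iota=i_{A:XB}-i_{A:X}$, Lemma 4 bounds its fourth moment. The inequality $\iota^2\le\min(|\iota|,1)^{1/2}(1+\iota^2)$ and Cauchy–Schwarz give $\mathbb E\,\iota^2\le C\sqrt\delta$.

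In type I, $\lambda$ is arbitrarily small, so every exponent $\alpha$ is reached. ∎

## V. Entropy estimation

Let $z^1,\dots,z^{N_s}$ be the outcomes of independent runs. We first quantify the limitation of the $k$NN method and then introduce its replacement.

### A. $k$-nearest-neighbor estimator

In our normalization, the estimator of Ref. [5] for $M$ wells is

$$\hat S_{k\rm NN}=\digamma(N_s)-\digamma(k)-\ln M!+\frac M{N_s}\sum_i\ln\varrho_i^2 .$$

Here $\digamma$ is the digamma function, and $\varrho_i$ is the Euclidean distance from $z^i$ to its $k$th neighbor.

Consider the polar state at $t=0$. The measured modes are in the vacuum, so $S=M$. The variable $|z^1-z^2|^2/2$ has a gamma distribution with shape $M$. For $b=M/4\ge1$, it follows that

$$\mathbb E\,\varrho_1^{-2b}\le N_s\,2^{-b}\,\frac{\Gamma(M-b)}{\Gamma(M)}\le N_s\,(3M/2)^{-b}.$$

Jensen's inequality and $M!\le eM^{M+1/2}e^{-M}$ give

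$$\mathbb E\,\hat S_{k\rm NN}-S\ge M\ln\tfrac32-4\ln N_s-\tfrac12\ln M-1. \tag{20}$$

A bounded bias therefore requires $N_s\ge c\,e^{M/10}$, even for this product state.

### B. Matrix product estimator

We discretize $\mathcal M(M,D)$ by restricting the initial vector and each isometry to a maximal $N_s^{-5}$-separated set in operator norm. We then replace each resulting density $f$ by

$$(1-N_s^{-4})f+N_s^{-4}\prod_j(1+|z_j|^2)^{-2}.$$

Call this finite family $\mathcal F$. An isometry has at most $2D^4$ real coordinates, so the standard volume bound gives

$$\ln|\mathcal F|\le2(M+1)D^4\ln(3N_s^5).$$

For an interval $W$ of $M$ wells, define

$$\hat S_W=\min_{f\in\mathcal F}\Big[-\frac1{N_s}\sum_i\ln f(z^i_W)\Big],\qquad\tilde S_W=-\frac1{N_s}\sum_i\ln\mathcal Q_W(z^i_W). \tag{21}$$

The first quantity is our estimator. The second is the unbiased estimate available to someone who knows $\mathcal Q_W$. We compare them by the standard counting argument for likelihoods [25].

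**Lemma 7.** *For $N_s\ge\max(M,2)$,*

$$\mathbb E|\hat S_W-\tilde S_W|\le C\ln N_s\,\Big(\frac{MD^4}{N_s}+M^{3/2}D^{-\alpha}\Big). \tag{22}$$

*Proof.* For each $f$, the product $\prod_if(z^i_W)/\mathcal Q_W(z^i_W)$ has mean one. Markov's inequality and a union bound give

$$\Pr\big[N_s(\tilde S_W-\hat S_W)>\ln|\mathcal F|+u\big]\le e^{-u}.$$

Hence $\mathbb E(\tilde S_W-\hat S_W)_+\le(\ln|\mathcal F|+1)/N_s$.

For the other direction, Lemma 3 provides $f\in\mathcal F$ with

$$\delta=\|\mathcal Q_W-f\|_1\le CMD^{-2\alpha}+6N_s^{-4},$$

after renaming the exponent. We have $\mathbb E(\hat S_W-\tilde S_W)_+\le\mathbb E\,[\ln(\mathcal Q_W/f)]_+$. The region $f<\mathcal Q_W\le2f$ contributes at most $\delta$ to this mean. The region $\mathcal Q_W>2f$ has probability at most $\delta$, and there

$$\ln(\mathcal Q_W/f)\le4\ln N_s+2\sum_j\ln(1+|z_j|^2).$$

By Lemma 1, the right side has root mean square at most $CM\ln N_s$. The Cauchy–Schwarz inequality now gives $\mathbb E\,[\ln(\mathcal Q_W/f)]_+\le CM\ln N_s\sqrt\delta$, which proves (22). ∎

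## VI. Results

We now collect the consequences for the area law and for its estimation.

### A. Form of the area law

Let $I_j=I([1,j-1]:[j,N])$ be the mutual information across the cut to the left of well $j$. Lemma 4 gives $I_j\le C$. For intervals $A,B$ that meet at this cut, the chain rule and Theorem 1 give

$$0\le I_j-I(A:B)\le C\min(|A|,|B|)^{-\alpha}. \tag{23}$$

The mutual information thus converges to a boundary constant, at a rate that is uniform in $N$.

For the entropy, put $s_k=S([1,k])-S([1,k-1])$. An interval $W=[j,j']$ of $M$ wells satisfies

$$S(W)=\sum_{k\in W}s_k+I_j-I([1,j-1]:[j'+1,N]\,|\,W)=\sum_{k\in W}s_k+I_j+O(M^{-\alpha}). \tag{24}$$

Each $s_k$ is a mean Wehrl entropy of conditional single-mode states. It is at least one, with equality only if these states are almost surely coherent [26]. In particular, $s_k>1$ whenever the measured mode of well $k$ is squeezed.

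The vacuum-subtracted entropy $S(W)-M$ of Ref. [5] therefore retains a bulk contribution $\sum_k(s_k-1)$. Its boundary contribution is exactly the mutual information $I_j$.

### B. Mutual information

For adjacent intervals $A,B$, let $A_w$ and $B_w$ be their $w$ wells closest to the cut. If an interval is shorter than $w$, take all of it. Define

$$\hat I=\hat S_{A_w}+\hat S_{B_w}-\hat S_{A_wB_w}.$$

**Theorem 2.** *Fix $0<\kappa<1/10$ and a class of type I. Choose $w=D=\lceil N_s^\kappa\rceil$. For all $N_s\ge4$, all chain lengths and all adjacent intervals $A,B$,*

$$\mathbb E|\hat I-I(A:B)|\le\sqrt{\frac{\operatorname{Var}i_{A_w:B_w}}{N_s}}+\frac{C\ln N_s}{N_s^{1-5\kappa}}\le\frac{C}{\sqrt{N_s}}. \tag{25}$$

*For a class of type II, a smaller choice of $w$ gives the bound $CN_s^{-c}$, with the same uniformity.*

*Proof.* The combination $\tilde S_{A_w}+\tilde S_{B_w}-\tilde S_{A_wB_w}$ is the sample mean of $i_{A_w:B_w}$. Its mean absolute error is at most the first term in (25), and Lemma 4 bounds the variance.

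By Lemma 7, replacing $\tilde S$ with $\hat S$ costs at most

$$C\ln N_s\,\big(wD^4/N_s+w^{3/2}D^{-\alpha}\big).$$

The remaining error is due to the restriction to the window. By Theorem 1,

$$I(A:B)-I(A_w:B_w)=I(A\setminus A_w:B\,|\,A_w)+I(A_w:B\setminus B_w\,|\,B_w)\le Cw^{-\alpha}.$$

In type I, take $\alpha=2+1/\kappa$. Both terms containing $\alpha$ are then $O(\ln N_s/N_s)$, which proves (25).

In type II, fix a valid $\alpha\le1$, keep $D=\lceil N_s^\kappa\rceil$, and take $w=\lceil D^{\alpha/2}\rceil$. Every term then decays as a power of $N_s$. ∎

In type I, the estimator uses no knowledge of the couplings, the time or the atom number. Its leading error term is the sampling error one would have if the distribution in the window were known.

### C. Entropy

**Theorem 3.** *Fix $\kappa>0$ and a class of type I. Choose $D=\lceil N_s^\kappa\rceil$. For every interval $W$ of $M$ wells and $N_s\ge\max(M,2)$,*

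$$\mathbb E|\hat S_W-S(W)|\le C\sqrt{\frac M{N_s}}+\frac{CM\ln N_s}{N_s^{1-4\kappa}}. \tag{26}$$

*In particular, the error is $O(\sqrt{M/N_s})$ whenever $M\le N_s^{1-9\kappa}$.*

*Proof.* Lemma 7 with large $\alpha$ gives the second term. It remains to show that $\operatorname{Var}\ln\mathcal Q_W\le CM$.

Write $-\ln\mathcal Q_W=\sum_{k\in W}Y_k$, where $Y_k$ is minus the logarithm of the density of $z_k$ conditioned on the earlier outcomes in $W$. Define $Y_k^{(w)}$ by conditioning only on the last $w$ of those outcomes. These variables are non-negative, and (10) bounds their fourth moments. Theorem 1 gives

$$\mathbb E\big(Y_k-Y_k^{(w)}\big)^2\le Cw^{-4}.$$

If $U$ and $U'$ depend on regions separated by $\ell$ wells, then (7) and the Cauchy–Schwarz inequality give

$$|\operatorname{Cov}(U,U')|\le Ce^{-\alpha\ell/2}\big(\mathbb EU^4\;\mathbb EU'^4\big)^{1/4}.$$

For $g\ge2$, apply this to $Y_k$ and $Y_{k+g}^{(\lfloor g/2\rfloor)}$. We obtain $|\operatorname{Cov}(Y_k,Y_{k+g})|\le Cg^{-2}$. Summing the covariances completes the proof. ∎

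### D. Optimality

The rates $N_s^{-1/2}$ and $\sqrt{M/N_s}$ cannot be improved uniformly over any class with $G(\theta)\ge e^\theta$ that allows $Jt>0$. This remains true for joint quantum measurements on all $N_s$ copies.

To see this, set $h_j=0$ and leave all unmeasured modes empty. Let $|\varphi\rangle=\cos\varphi\,|0\rangle+\sin\varphi\,|1\rangle$ with $0\le\varphi\le\pi/2$. We use two families.

1. Prepare $M$ uncoupled wells in $|\varphi\rangle$. The Wehrl entropy goes from $M$ at $\varphi=0$ to $M(1+\gamma_{\rm E})$ at $\varphi=\pi/2$, where $\gamma_{\rm E}$ is Euler's constant.
2. Prepare two wells in $|\varphi\rangle|0\rangle$, and let all modes tunnel at a rate $J'\le J$ with $0<J't<\pi/2$. The mutual information vanishes at $\varphi=0$. At $\varphi=\pi/2$ it is positive, because
$$\mathcal Q=|z_1\cos J't-iz_2\sin J't|^2\,e^{-|z_1|^2-|z_2|^2}$$
does not factorize. For this family, set $M=1$ in the following argument.

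Divide $[0,\pi/2]$ into $\lceil2\sqrt{MN_s}\rceil$ equal steps. Across one of them, the target quantity changes by $\Delta\ge c\sqrt{M/N_s}$. The two corresponding states of $N_s$ copies have squared overlap at least $1-\pi^2/16$. Their trace distance is therefore at most $\pi/4$.

For any estimator, the two mean absolute errors then sum to at least $\Delta(1-\pi/4)$. This proves both lower bounds.

## VII. Discussion

We have shown that the Wehrl area law in a quenched spin-1 chain can be estimated at the optimal statistical rate, with a sample number independent of the sizes of the regions. This extends the five-well semiclassical evidence of Ref. [5] to the exact dynamics of chains of any length. For the entropy itself, it replaces the exponential sample cost of the $k$NN method by a nearly linear one.

The guarantees have several limits.

- They assume that the state belongs to a class of Sec. II, although the Hamiltonian may be unknown. Some structural assumption is unavoidable [10].
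- Our constants grow rapidly with $Jt$ and with the atom number per well. We do not claim that the $10^4$ samples used in Ref. [5] suffice at their parameters.
- The minimization in (21) is finite, and for $\hat I$ its cost is bounded independently of $N$. We have not given an efficient algorithm for it.
- For thermal side modes we obtain size independence, but not the optimal rate.
- We treat ideal heterodyne detection on open chains. Equation (12) has no analog for a single quadrature, so the Wigner marginals are not covered.

Theorem 1 uses the dynamics only through the bounds (6) and (7). It therefore applies to any state of a bosonic chain that satisfies them, whether pure or mixed, and without translation invariance. Whether the decay in (17) is in fact exponential remains open.

## Appendix A: Clustering after the quench

We prove Lemma 2. Label the bonds that touch the block by $b=0,\dots,\ell$, and let $n_b$ be the atom number on the two wells of bond $b$. For $v>0$, replace each of these tunneling terms by

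$$\tilde\tau_b=\tau_b\,\mathbb 1(n_b\le v\ell).$$

The two factors commute, and $\|\tilde\tau_b\|\le g:=Jv\ell$. By Lemma 1,

$$\|(\tau_b-\tilde\tau_b)\psi(t')\|\le J\,\|n_b\mathbb 1(n_b>v\ell)\psi(t')\|\le CJe^{-\theta v\ell/4}.$$

Duhamel's formula shows that the truncation changes the final vector by at most $C\ell e^{-\theta v\ell/4}$. The same bound holds for the chain with the middle bond $k=\lfloor\ell/2\rfloor$ removed, since that chain belongs to the same class.

Let $O$ act on $LR$ with $\|O\|\le1$, and let $O(t)$ be its evolution under the truncated Hamiltonian. Define $\Gamma_b(t)=\sup\|[X,O(t)]\|$, with the supremum over $\|X\|\le1$ supported on the two wells of bond $b$.

For $1\le b\le\ell-1$, we have $\Gamma_b(0)=0$. Only $\tilde\tau_{b-1}$ and $\tilde\tau_{b+1}$ couple these two wells to the rest of the chain. In the interaction picture with respect to all other terms, the usual Lieb–Robinson recursion [18] reads

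$$\Gamma_b(t)\le2g\int_0^t\mathrm dt'\,\big[\Gamma_{b-1}(t')+\Gamma_{b+1}(t')\big].$$

Starting from $\Gamma_b\le2$ and iterating $k$ times gives $\Gamma_k(t)\le2(4gt)^k/k!$. Removing bond $k$ therefore changes $O(t)$ by at most

$$g\int_0^t\mathrm dt'\,\Gamma_k(t')\le\frac{(4gt)^{k+1}}{(k+1)!}\le(8eJtv)^{\ell/2},$$

provided that $8eJtv<1$.

Without bond $k$, the state on $LR$ is a product. A state within $\delta$ of a product state is within $3\delta$ of the product of its own marginals. Hence

$$\|\rho_{LR}-\rho_L\otimes\rho_R\|_1\le C\ell e^{-\theta v\ell/4}+3(8eJtv)^{\ell/2}.$$

In type II, any sufficiently small $v$ gives exponential decay. In type I, choosing first $v$ small and then $\theta$ large gives any prescribed rate. ∎

## Appendix B: Inversion of heterodyne detection

We prove (12). Let $\mathcal D(\xi)$ be the displacement operator on $V$, and set

$$\chi(\xi)=\operatorname{Tr}_V[\mathcal D(\xi)T],\qquad\mu=\int\mathrm dz\,\|T_z\|_1 .$$

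Antinormal ordering and Weyl inversion [27] give

$$\chi(\xi)=e^{|\xi|^2/2}\int\mathrm dz\,e^{\xi\cdot\bar z-\bar\xi\cdot z}\,T_z,\qquad T=\int\mathrm d\xi\,\mathcal D(-\xi)\otimes\chi(\xi),$$

where the second identity holds weakly. Thus $\|\chi(\xi)\|_1$ is bounded both by $\|T\|_1$ and by $e^{|\xi|^2/2}\mu$. Taking the geometric mean,

$$\|\chi(\xi)\|_1\le e^{|\xi|^2/4}\sqrt{\mu\|T\|_1}.$$

Let $\Lambda=3^{-\hat n}$, with $\hat n$ the number operator of $V$. Normal ordering gives

$$\Lambda\mathcal D(\xi)\Lambda=e^{-|\xi|^2/2}\big(e^{\xi\cdot a^\dagger/3}\Lambda\big)\big(\Lambda e^{-\bar\xi\cdot a/3}\big).$$

The squared Hilbert–Schmidt norm of each bracket is a thermal expectation value, equal to $(9/8)^\ell e^{|\xi|^2/8}$. Therefore

$$\|\Lambda\mathcal D(\xi)\Lambda\|_1\le(9/8)^\ell e^{-3|\xi|^2/8}.$$

It follows that

$$\|\Lambda T\Lambda\|_1\le(9/8)^\ell\sqrt{\mu\|T\|_1}\int\mathrm d\xi\,e^{-|\xi|^2/8}=9^\ell\sqrt{\mu\|T\|_1}.$$

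Since $\|P\Lambda^{-1}\|=3^K$, Eq. (12) follows. ∎
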